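\documentclass[10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rstab}{r_{stab}}
\newcommand{\rcstab}{rc_{stab}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

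\title{Frequency-Domain Stability and Stability Radius\\ in $L^p$ Spaces:
a Sharp Inequality Joining\\ the Theorems of Gearhart and Weis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that a strongly continuous semigroup on $L^p$, $1<p<\infty$,
satisfies $\omega_0\le\kappa s_0+(1-\kappa)\omega_{\reg}$ with
$\kappa=\min\{p-1,1/(p-1)\}$. Here $\omega_0$ is the growth bound, $s_0$ is
the abscissa of uniform boundedness of the resolvent, and $\omega_{\reg}$ is
the growth bound in the regular norm. Gearhart's theorem for Hilbert spaces
and Weis's theorem for positive semigroups on these spaces are both special
cases. An example shows that the weight $\kappa$ is best possible, and that
the three bounds obey no other relation apart from $s_0\le\omega_0$. The
inequality is refined to a spectral mapping theorem. For semigroups dominated
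by a bounded positive semigroup, the main frequency-domain results of the
Hilbert-space theory are shown to hold on $L^p$. A bounded resolvent implies
exponential stability, the Borichev--Tomilov decay rates hold with no
logarithmic loss, and internal and external stability are equivalent for
stabilizable and detectable systems. The resolvent also determines the
unstructured stability radius, up to a factor whose order in $p$ is optimal.
\end{abstract}

\section{Introduction}

This paper asks how much the size of the resolvent of $A$ says about the
stability of a linear system $\dot x=Ax+Bu$, $y=Cx$, whose state space is an
$L^p$ space. On a general Banach space, exponential stability is equivalent to
the resolvent being an $L^p$--Fourier multiplier on vertical lines in the
closed right half-plane. S.~Clark, Y.~Latushkin, S.~Montgomery-Smith and
T.~Randolph \cite{CLMR} developed this point of view by means of evolution
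semigroups. They bounded the stability radius from below in terms of a
multiplier norm, and from above in terms of the supremum of the transfer
function. They also showed that the two bounds may differ, and that external
stability need not imply internal stability. Multiplier norms can seldom be
computed, so one wants to know when the supremum alone is enough.

Two answers are classical. On a Hilbert space the growth bound $\omega_0(A)$
equals the abscissa $s_0(A)$ of uniform boundedness of the resolvent, by the
theorem of L.~Gearhart and J.~Pr\"uss \cite{Gear,Prus}. The same is true for
positive semigroups on $L^p$, by the theorem of L.~Weis \cite{Weis95}; see also
\cite{MS,Weis98}. Without positivity the equality can fail on $L^p$
\cite{Weis98}. Our main result is that these two theorems are cases of one
inequality:
\begin{equation}\label{main}
\omega_0(A)\le\frac{1}{p^*-1}\,s_0(A)
+\Bigl(1-\frac{1}{p^*-1}\Bigr)\omega_{\reg}(A),
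\qquad p^*=\max\Bigl\{p,\frac{p}{p-1}\Bigr\}.
\end{equation}
On scalar $L^p$ the number $\omega_{\reg}(A)$ is the exponential growth rate of
the moduli $|e^{tA}|$. It is the rate obtained by ignoring all cancellation,
and any dominating positive semigroup gives an upper bound for it. Thus
\eqref{main} says that a fixed fraction of the cancellation detected by the
resolvent is always present in the semigroup. For $p=2$ the last term vanishes.
For a positive semigroup $\omega_{\reg}=\omega_0$. In either case \eqref{main}
reduces to $\omega_0\le s_0$. The fraction $1/(p^*-1)$ cannot be increased for
any $p$.

Earlier work beyond the two classical cases has gone mainly in two directions.
The first keeps the semigroup arbitrary and gives up smoothness of the initial
data, by an amount that depends on the geometry of the space; see
\cite{RV,WW} and the survey \cite{Roz}. The second keeps some form of
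positivity. Weis's theorem has been extended to eventually positive semigroups
by H.~Vogt \cite{Vogt} and L.~Arnold \cite{Arn}, and to positive semigroups on
noncommutative $L^p$ spaces by C.~Coine, M.~Laforge and \'E.~Ricard \cite{CLR}.
Inequality \eqref{main} loses no smoothness and assumes no positivity.

There is a similar gap between Hilbert and Banach spaces when the resolvent
grows like $|s|^\gamma$ along the imaginary axis. For a bounded semigroup on a
Banach space, classical solutions are $O((\log t/t)^{1/\gamma})$ by a theorem
of C.~Batty and T.~Duyckaerts \cite{BD}. A.~Borichev and Y.~Tomilov \cite{BT}
showed that the logarithm is needed in general and can be dropped on Hilbert
spaces; more general rates are treated in \cite{RSS}. We show that it can also
be dropped on $L^p$ for every semigroup that is bounded in the regular norm.

The method is an interpolation in two steps, with Plancherel's theorem between
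them. Both steps take place in an auxiliary $\ell^q$ variable, so the semigroup
need only be given on one space $L^p$. Several ingredients are borrowed.
Mixed-norm estimates for positive convolutions were brought into stability
theory by Weis \cite{Weis98}. V.~Goersmeyer and Weis \cite{GW} used
extrapolation along the $L^p$ scale to carry a Hilbert-space criterion for norm
continuity over to positive semigroups. The link between regular operators and
complex interpolation is due to G.~Pisier \cite{Pis94}. For scalar convolution
operators, P.~Sarnak \cite{Sar} obtained setwise bounds for the $L^p$ spectrum
by interpolation, and our spectral mapping theorem is in the same spirit. The
extremal example separates frequencies by large imaginary shifts, a device that
goes back to J.~Zabczyk \cite{Zab}.

Section~2 fixes notation and recalls the facts needed from \cite{CLMR}.
Section~3 treats convolution operators, and Section~4 applies the result to the
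growth bound and the spectrum. The stability radius is the topic of Section~5.
Section~6 deals with internal and external stability and with rates of decay.

The main results may be summarized as follows. Theorem~\ref{ConvThm} estimates
a multiplier norm by the supremum of the symbol and a positive majorant of the
kernel; everything else rests on it. Inequality \eqref{main} is
Theorem~\ref{GrowthThm}. Theorem~\ref{SMT} refines it to a description of the
spectrum of $e^A$, and Theorem~\ref{SharpThm} identifies all possible finite
triples $(s_0,\omega_0,\omega_{\reg})$. Theorems~\ref{StructThm} and
\ref{RadiusThm} bound the stability radius from both sides. The equivalence of
internal and external stability is Theorem~\ref{IOThm}, and the decay rates are
in Theorem~\ref{DecayThm}.

\section{Notation and Preliminaries}

All spaces are complex. If $A$ generates a strongly continuous semigroup
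$\{e^{tA}\}_{t\ge0}$, we write $R(\lambda)=(\lambda-A)^{-1}$,
$s(A)=\sup\re\sigma(A)$ and
$\omega_0(A)=\lim_{t\to\infty}t^{-1}\log\|e^{tA}\|$. The number $s_0(A)$ is the
infimum of those $\omega$ for which $R(\lambda)$ exists and is uniformly
bounded on $\re\lambda>\omega$. Always $s(A)\le s_0(A)\le\omega_0(A)$, and
$s(A)=s_0(A)$ for positive semigroups \cite[Chapter~5]{ABHN}.

Except in Example~\ref{Ex}, the exponent $p$ lies in $(1,\infty)$. Let $p'$ be
the conjugate exponent and put
\[
p^*=\max\{p,p'\},\qquad
\kappa=\frac1{p^*-1}=\min\Bigl\{\frac p{p'},\frac{p'}p\Bigr\}.
\]
By an {\em $L^p$ space} we mean a space $X=L^p(\Omega,\calH)$, where $\Omega$
is a $\sigma$-finite measure space and $\calH$ is a Hilbert space. For $x\in X$
let $|x|\in L^p(\Omega)$ be the pointwise norm of $x$. For $1\le q\le\infty$
let $X^n_q$ denote $X^n$ with the norm
$\|(\sum_j|x_j|^q)^{1/q}\|_{L^p(\Omega)}$, with a maximum if $q=\infty$. That
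is, $X^n_q=L^p(\Omega,\ell^q_n(\calH))$. A scalar matrix will be called
{\em monomial} if it is a permutation matrix times a diagonal unitary matrix.
We use three properties of these spaces:
\begin{itemize}
\item[(N1)] $X^n_p=\ell^p_n(X)$.
\item[(N2)] Unitary matrices act isometrically on $X^n_2$, and monomial
matrices act isometrically on every $X^n_q$.
\item[(N3)] If $1/q=(1-\theta)/q_0+\theta/q_1$, then the complex interpolation
space $[X^n_{q_0},X^n_{q_1}]_\theta$ is $X^n_q$, with equal norms
\cite[Section~5.1]{BL}.
\end{itemize}

\begin{defn}
Let $X$ and $Y$ be $L^p$ spaces. For $S\in\calL(X,Y)$ set
\[
\|S\|_{[q]}=\sup_n\|I_n\otimes S\|_{\calL(X^n_q,Y^n_q)},\qquad
\|S\|_{\reg}=\max\{\|S\|_{[1]},\|S\|_{[\infty]}\}.
\]
The operator $S$ is {\em regular} if $\|S\|_{\reg}<\infty$. For a semigroup on
$X$ set
\[
\omega_{[q]}(A)=\limsup_{t\to\infty}\frac{\log\|e^{tA}\|_{[q]}}t,\qquad
\omega_{\reg}(A)=\limsup_{t\to\infty}\frac{\log\|e^{tA}\|_{\reg}}t .
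\]
\end{defn}

\begin{rmks}\label{RegRmks}
\begin{enumerate}
\item[(a)] One has $\|S\|\le\|S\|_{[q]}\le\|S\|_{\reg}$. These norms are
submultiplicative and are lower semicontinuous under strong limits. Hence the
regular operators on $X$ form a unital Banach algebra. If $k(\cdot)$ is
strongly measurable and $\|k(t)\|_{[q]}\le w(t)$ with $w$ integrable, then
$\|\int k\|_{[q]}\le\int w$.

\item[(b)] We say that $S$ is {\em dominated} by a positive operator $P$
between the underlying scalar spaces if $|Sx|\le P|x|$ for all $x$. Then
$\sum_j|Sx_j|\le P\sum_j|x_j|$ and $\max_j|Sx_j|\le P\max_j|x_j|$, so
$\|S\|_{\reg}\le\|P\|$. In particular, $\|S\|_{\reg}=\|S\|$ if $S$ is positive.
On scalar $L^p$ the regular norm is the norm of the modulus $|S|$; see
\cite{Pis94}.

\item[(c)] If $\|e^{tA}\|_{\reg}\le Me^{\omega t}$ and $D$ is regular, then the
Dyson--Phillips series gives $\omega_{\reg}(A+D)\le\omega+M\|D\|_{\reg}$. So
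$\omega_{\reg}$ remains finite when a bounded complex potential, or a regular
feedback of any sign, is added to the generator of a positive semigroup.

\item[(d)] Properties (N1)--(N3) also hold when $X$ is a Schatten class $S_p$
and $X^n_q$ is Pisier's space $S_p[\ell^q_n]$; see \cite{Pis98}, and
\cite{Pis96} for the unitary invariance of $\ell^2_n=OH_n$. In that setting
$\|S\|_{\reg}=\|S\|$ for completely positive $S$ \cite{Pis95}. The estimates
below that do not mention domination use only (N1)--(N3), so they hold for
Schatten classes as well.
\end{enumerate}
\end{rmks}

For $p\ne2$, a pair $a,b\in[1,\infty]$ is called {\em admissible} if $a<p<2<b$
or $b<2<p<a$. It determines numbers $\alpha,\beta\in(0,1)$ by
\begin{equation}\label{ab}
\frac1p=\frac\alpha2+\frac{1-\alpha}a,\qquad
\frac12=\frac\beta p+\frac{1-\beta}b .
\end{equation}
If $p<2$ and $(a,b)=(1,\infty)$, then $\alpha=2/p'$ and $\beta=p/2$. If $p>2$
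and $(a,b)=(\infty,1)$, then $\alpha=2/p$ and $\beta=p'/2$. Therefore
\begin{equation}\label{abkappa}
\alpha\beta=\kappa\quad\text{when}\quad\{a,b\}=\{1,\infty\}.
\end{equation}
For $p=2$ we put $\alpha=\beta=\kappa=1$. Factors with exponent zero and terms
with coefficient zero are then omitted, and no finiteness assumption on them is
needed.

Finally, let $X$, $U$, $Y$ be Banach spaces, let $\{e^{tA}\}_{t\ge0}$ be
exponentially stable on $X$, and let $B\in\calL(U,X)$ and $C\in\calL(X,Y)$. The
transfer function is $H(\lambda)=CR(\lambda)B$, and
$\|H\|_\infty=\sup_{s\in\bbR}\|H(is)\|$. The input-output operator
$\bbL:L^p(\bbR_+,U)\to L^p(\bbR_+,Y)$ is convolution with $Ce^{tA}B$. When
$B=C=I$ it is denoted by $\bbG$; it then equals $-\Gamma^{-1}$, where $\Gamma$
generates the evolution semigroup on $L^p(\bbR_+,X)$. The {\em stability
radius} $\rstab(A,B,C)$ is the supremum of those $r$ for which the mild
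solutions of $\dot x=(A+B\Delta(t)C)x$ are uniformly exponentially stable
whenever $\Delta(\cdot)$ is strongly measurable and $\|\Delta(t)\|\le r$.
Allowing only constant $\Delta$ gives $\rcstab(A,B,C)$. It is proved in
\cite{CLMR} that
\begin{equation}\label{CLMRineq}
\frac1{\|\bbL\|}\le\rstab(A,B,C)\le\rcstab(A,B,C)\le\frac1{\|H\|_\infty}.
\end{equation}

\section{Convolution Operators}

In this section $X$ and $Y$ are $L^p$ spaces and $(a,b)$ is an admissible pair.
The aim is to bound the norm of an operator-valued convolution in terms of the
supremum of its symbol. The essential step occurs on a finite group.

\subsection{Finite cyclic groups}

Given $k_0,\dots,k_{n-1}\in\calL(X,Y)$, define $\bbK:X^n\to Y^n$ and
$\hat k_l\in\calL(X,Y)$ by
\[
(\bbK x)_l=\sum_jk_jx_{l-j},\qquad \hat k_l=\sum_je^{-2\pi ijl/n}k_j,
\qquad l\in\bbZ/n\bbZ .
\]
Let $\Lambda_q$ be the supremum of the norms of the operators
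$\sum_ju_j\otimes k_j:X^n_q\to Y^n_q$, taken over all monomial matrices
$u_0,\dots,u_{n-1}$.

\begin{lem}\label{CyclicLem}
The norm of $\bbK$ from $\ell^p_n(X)$ to $\ell^p_n(Y)$ satisfies
\begin{equation}\label{cyclic}
\|\bbK\|\le\Bigl(\max_l\|\hat k_l\|\Bigr)^{\alpha\beta}
\Lambda_b^{\alpha(1-\beta)}\Lambda_a^{1-\alpha}.
\end{equation}
Moreover, $\Lambda_q\le\sum_j\|k_j\|_{[q]}$. If each $k_j$ is dominated by
$P_j$, then $\Lambda_1$ and $\Lambda_\infty$ are at most $\|\sum_jP_j\|$.
\end{lem}

\begin{proof}
Let $(\bbD x)_l=\hat k_lx_l$, and write $\|\cdot\|_q$ for the norm in
$\calL(X^n_q,Y^n_q)$. Both $\bbK$ and $\bbD$ have the form
$\sum_ju_j\otimes k_j$. The $u_j$ are cyclic shifts for $\bbK$ and diagonal
unitary matrices for $\bbD$. Hence $\|\bbK\|_a\le\Lambda_a$ and
$\|\bbD\|_b\le\Lambda_b$.

The unitary matrix $F=(n^{-1/2}e^{-2\pi ijl/n})$ satisfies $F\bbK=\bbD F$, so
$\|\bbK\|_2=\|\bbD\|_2$ by (N2). By (N3) and \eqref{ab},
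\[
\|\bbK\|_p\le\|\bbK\|_2^\alpha\,\|\bbK\|_a^{1-\alpha},\qquad
\|\bbD\|_2\le\|\bbD\|_p^\beta\,\|\bbD\|_b^{1-\beta}.
\]
By (N1), $\|\bbK\|_p=\|\bbK\|$ and $\|\bbD\|_p=\max_l\|\hat k_l\|$. This proves
\eqref{cyclic}.

The first bound for $\Lambda_q$ follows from (N2) and the triangle inequality.
For the second, let $y=(\sum_ju_j\otimes k_j)x$ and $P=\sum_jP_j$. There are
permutations $\pi_j$ such that $|y_l|\le\sum_jP_j|x_{\pi_j(l)}|$. Therefore
$\sum_l|y_l|\le P\sum_l|x_l|$ and $\max_l|y_l|\le P\max_l|x_l|$.
\end{proof}

\subsection{The real line}

A {\em kernel} is a strongly measurable function $k:\bbR\to\calL(X,Y)$ whose
norm has an integrable majorant. Put $\hat k(s)=\int e^{-ist}k(t)\,dt$ and
$\|\hat k\|_\infty=\sup_s\|\hat k(s)\|$. Let $\bbK f=k*f$, regarded as an
operator from $L^p(\bbR,X)$ to $L^p(\bbR,Y)$.

\begin{thm}\label{ConvThm}
Let $k$ be a kernel.
\begin{enumerate}
\item If $\|k(t)\|_{[q]}\le w_q(t)$ with $w_q\in L^1(\bbR)$ for $q=a,b$, then
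\[
\|\bbK\|\le\|\hat k\|_\infty^{\alpha\beta}\,
\|w_b\|_{L^1}^{\alpha(1-\beta)}\,\|w_a\|_{L^1}^{1-\alpha}.
\]
\item If $\|k(t)\|_{\reg}\le w(t)$ with $w\in L^1(\bbR)$, then
$\|\bbK\|\le\|\hat k\|_\infty^\kappa\,\|w\|_{L^1}^{1-\kappa}$.
\item If $P(\cdot)$ is a kernel and $k(t)$ is dominated by $P(t)$ for each $t$,
then
\[
\|\bbK\|\le\|\hat k\|_\infty^\kappa\,
\Bigl\|\int_\bbR P(t)\,dt\Bigr\|^{1-\kappa}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $h>0$ let $E_h$ be the operator of averaging over the intervals
$[jh,(j+1)h)$, $j\in\bbZ$. These contractions tend strongly to the identity as
$h\to0$, so it suffices to prove the estimates for $E_h\bbK E_h$. Identify step
functions with sequences. Then $E_h\bbK E_h$ becomes convolution, from
$\ell^p(\bbZ,X)$ to $\ell^p(\bbZ,Y)$, with the absolutely summable sequence
\[
k_j=\int_\bbR\chi_j(t)k(t)\,dt,\qquad \chi_j(t)=\max\{0,1-|t/h-j|\}.
\]
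Since $\sum_j\chi_j=1$, in case (i) we have
$\sum_j\|k_j\|_{[q]}\le\|w_q\|_{L^1}$. In case (iii), $k_j$ is dominated by
$P_j=\int\chi_j(t)P(t)\,dt$, and every finite sum of the $P_j$ lies between $0$
and $\int P(t)\,dt$.

We claim that
\begin{equation}\label{symbol}
\Bigl\|\sum_je^{-ij\theta}k_j\Bigr\|\le\|\hat k\|_\infty,\qquad\theta\in\bbR .
\end{equation}
Take unit vectors $x\in X$ and $y^*\in Y^*$. Convolution with the scalar
function $\langle k(\cdot)x,y^*\rangle$ has norm at most $\|\hat k\|_\infty$ on
$L^2(\bbR)$. Its compression by $E_h$ is convolution with the sequence
$\langle k_jx,y^*\rangle$ on $\ell^2(\bbZ)$, whose norm is
$\sup_\theta|\sum_je^{-ij\theta}\langle k_jx,y^*\rangle|$. This gives
\eqref{symbol}.

Now replace $k_j$ by zero for $|j|>J$. This changes the convolution operator,
and the left-hand side of \eqref{symbol}, by at most $\sum_{|j|>J}\|k_j\|$. The
convolution of the truncated sequence with a finitely supported sequence agrees
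with their cyclic convolution on $\bbZ/n\bbZ$ once $n$ is large. Apply
Lemma~\ref{CyclicLem} and let $J\to\infty$. This proves (i) and, in view of
\eqref{abkappa}, also (ii) and (iii).
\end{proof}

For $p=2$ the theorem is a consequence of Plancherel's formula. For a positive
kernel, (iii) reads $\|\bbK\|\le\|\hat k(0)\|$, which is Weis's convolution
theorem \cite{Weis98} on $L^p(\bbR,X)$. For scalar kernels the Riesz--Thorin
theorem gives (ii) with the larger exponent $2/p^*$ in place of $\kappa$. No
such improvement holds for operator-valued kernels, since it would improve
Theorem~\ref{GrowthThm} and so contradict Example~\ref{Ex}.

\section{Growth Bound and Spectral Mapping}

The purpose of this section is to prove the following theorem, to refine it,
and to show that it is sharp.

\begin{thm}\label{GrowthThm}
Let $A$ generate a strongly continuous semigroup on an $L^p$ space. If $(a,b)$
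is admissible and $\omega_{[a]}(A),\omega_{[b]}(A)<\infty$, then
\begin{equation}\label{growthab}
\omega_0(A)\le\alpha\beta\,s_0(A)+\alpha(1-\beta)\,\omega_{[b]}(A)
+(1-\alpha)\,\omega_{[a]}(A).
\end{equation}
In particular, if $\omega_{\reg}(A)<\infty$ or $p=2$, then
\begin{equation}\label{growth}
\omega_0(A)\le\kappa\,s_0(A)+(1-\kappa)\,\omega_{\reg}(A).
\end{equation}
\end{thm}

\subsection{General estimates}

For $\lambda\in\bbC$ and $j\in\bbZ$ write $\lambda_j=\lambda+2\pi ij$. Let
$\Sigma=\Sigma(A)$ consist of $0$ and of all points $e^\lambda$ for which the
condition
\begin{equation}\label{GPcond}
\lambda+2\pi i\bbZ\subset\rho(A)\quad\text{and}\quad
\sup_{j\in\bbZ}\|R(\lambda_j)\|<\infty
\end{equation}
fails. By a Neumann series, $\Sigma$ is closed and the supremum in
\eqref{GPcond} is locally bounded off $\Sigma$. The standard identity
\begin{equation}\label{stdid}
I-e^{-\lambda}e^A=(\lambda_j-A)\int_0^1e^{-\lambda_jt}e^{tA}\,dt,
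\end{equation}
whose factors commute on $\Dom(A)$, shows that
$\Sigma\subset\sigma(e^A)\cup\{0\}$. By definition, $|z|\le e^{s_0(A)}$ for
$z\in\Sigma$. On a Hilbert space $\Sigma=\sigma(e^A)\cup\{0\}$
\cite{Gear,Prus}.

Fix a nonnegative $\varphi\in C_c^\infty(0,1)$ with integral one, and put
\[
V_s=\int_0^1\varphi(t)e^{-ist}e^{tA}\,dt,\qquad s\in\bbR .
\]
The first lemma holds on every Banach space. It says that, after multiplication
by $V_s$, the operator $e^A$ behaves as if its spectrum were contained in
$\Sigma$.

\begin{lem}\label{SymbolLem}
Let $O\subset W$ be open sets with $\Sigma\subset O$ and
$\sigma(e^A)\subset W$. There is a constant $c$ such that, for every $f$
holomorphic on $W$,
\[
\sup_{s\in\bbR}\|f(e^A)V_s\|\le c\,\sup_O|f|.
\]
\end{lem}

\begin{proof}
Expanding $\varphi(t)e^{(\lambda-is)t}$ in a Fourier series on $[0,1]$ gives
\[
\varphi(t)e^{-ist}=\sum_j\phi_j(\lambda,s)e^{-\lambda_jt},\qquad
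\phi_j(\lambda,s)=\int_0^1\varphi(t)e^{(\lambda_j-is)t}\,dt .
\]
Two integrations by parts show that
$|\phi_j(\lambda,s)|\le c'(1+|\im\lambda_j-s|)^{-2}$, with $c'$ uniform for
bounded $\re\lambda$. For $z=e^\lambda\notin\Sigma$ define
\[
F_s(z)=z^{-1}\sum_j\phi_j(\lambda,s)R(\lambda_j).
\]
The sum does not depend on the choice of the logarithm $\lambda$. The function
$F_s$ is holomorphic on $\bbC\setminus\Sigma$, and it is bounded on compact
subsets uniformly in $s$. By \eqref{stdid},
\[
(z-e^A)F_s(z)=\sum_j\phi_j(\lambda,s)\int_0^1e^{-\lambda_jt}e^{tA}\,dt=V_s .
\]

Choose a cycle $\gamma_1$ in $W\setminus(\sigma(e^A)\cup\{0\})$ with index one
on $\sigma(e^A)\cup\{0\}$ and index zero off $W$. Choose a cycle $\gamma_2$ in
$O\setminus\Sigma$ with index one on $\Sigma$ and index zero off $O$. The two
cycles are homologous in $W\setminus\Sigma$. Hence
\[
f(e^A)V_s=\frac1{2\pi i}\int_{\gamma_1}f(z)F_s(z)\,dz
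=\frac1{2\pi i}\int_{\gamma_2}f(z)F_s(z)\,dz,
\]
and the estimate follows.
\end{proof}

The second lemma removes the factor $V_s$. This is where the $L^p$ structure is
used.

\begin{lem}\label{LocalLem}
Let $X$ be an $L^p$ space and $M_0=\sup_{0\le t\le2}\|e^{tA}\|$. Suppose that
$S\in\calL(X)$ commutes with the semigroup, and that
$N_q=\sup_{0\le t\le1}\|Se^{tA}\|_{[q]}$ is finite for $q=a,b$. Then
\[
\|Se^{2A}\|\le2M_0^2\,\Bigl(\sup_{s\in\bbR}\|SV_s\|\Bigr)^{\alpha\beta}
N_b^{\alpha(1-\beta)}N_a^{1-\alpha}.
\]
\end{lem}

\begin{proof}
The kernel $k(t)=\varphi(t)Se^{tA}$ has $\hat k(s)=SV_s$ and
$\|k(t)\|_{[q]}\le N_q\varphi(t)$. For $x\in X$ let $f(t)=e^{tA}x$ on $[0,2]$
and $f(t)=0$ elsewhere. If $1\le t\le2$, then $(k*f)(t)=Se^{tA}x$, and so
$\|Se^{2A}x\|\le M_0\|(k*f)(t)\|$. Integrating over $[1,2]$ gives
\[
\|Se^{2A}x\|\le M_0\|k*f\|_{L^p}\le2M_0^2\,\|\bbK\|\,\|x\|.
\]
Now apply Theorem~\ref{ConvThm}(i).
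\end{proof}

\begin{proof}[Proof of Theorem~\ref{GrowthThm}]
Choose real numbers $\mu>s_0(A)$ and $\mu_q>\omega_{[q]}(A)$ for $q=a,b$. Apply
Lemma~\ref{SymbolLem} with $W=\bbC$, $O=\{|z|<e^\mu\}$ and $f(z)=z^n$. This
gives $\sup_s\|e^{nA}V_s\|\le ce^{n\mu}$. For large $n$, Lemma~\ref{LocalLem}
with $S=e^{nA}$ now yields
\[
\|e^{(n+2)A}\|\le c'\exp\bigl(n[\alpha\beta\mu+\alpha(1-\beta)\mu_b
+(1-\alpha)\mu_a]\bigr),
\]
where $c'$ does not depend on $n$. This proves \eqref{growthab}, and
\eqref{growth} follows by \eqref{abkappa}.
\end{proof}

\begin{cor}\label{GearCor}
Let $A$ generate a strongly continuous semigroup on an $L^p$ space. If
$\omega_{\reg}(A)=\omega_0(A)$, then $s_0(A)=\omega_0(A)$. If
$\omega_{\reg}(A)\le0$, then the following are equivalent:
\begin{enumerate}
\item $\{e^{tA}\}_{t\ge0}$ is exponentially stable;
\item $i\bbR\subset\rho(A)$ and $\sup_{s\in\bbR}\|R(is)\|<\infty$.
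\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is immediate from \eqref{growth}, and (i) always implies
(ii). Assume (ii). A Neumann series bounds the resolvent on some strip
$|\re\lambda|\le\epsilon$. Since $\omega_0(A)\le\omega_{\reg}(A)\le0$, it is
also bounded on $\re\lambda\ge\epsilon$. Thus $s_0(A)<0$, and \eqref{growth}
gives $\omega_0(A)\le\kappa s_0(A)<0$.
\end{proof}

The first assertion contains Weis's theorem for $1<p<\infty$. The second
applies to every semigroup dominated by a bounded positive semigroup.

Inequality \eqref{growthab} also gives information about semigroups that are
not regular. On scalar $L^p$ one has $\|S\|_{[2]}=\|S\|$ by the
Marcinkiewicz--Zygmund theorem. Hence $\omega_{[q]}(A)=\omega_0(A)$ for all $q$
between $p$ and $2$. Gearhart's theorem can fail only if $\omega_{[q]}(A)$
leaves this constant value with a corner or a jump.

\begin{cor}
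Let $A$ generate a strongly continuous semigroup on $L^p(\Omega)$, $p\ne2$. If
$q\mapsto\omega_{[q]}(A)$ is finite near $q=p$ and $q=2$, and is differentiable
at these two points, then $s_0(A)=\omega_0(A)$.
\end{cor}

\begin{proof}
Both derivatives are zero, since the function is constant between $p$ and $2$.
Inequality \eqref{growthab} can be written as
\[
\omega_0-s_0\le\frac{1-\beta}{\beta}\,(\omega_{[b]}-\omega_0)
+\frac1\beta\cdot\frac{1-\alpha}{\alpha}\,(\omega_{[a]}-\omega_0).
\]
With $d=|1/p-1/2|$, \eqref{ab} gives $(1-\alpha)/\alpha=d/|1/a-1/p|$ and
$(1-\beta)/\beta=d/|1/b-1/2|$. Let first $a\to p$ and then $b\to2$.
\end{proof}

\subsection{A spectral mapping theorem}

Suppose that $e^A$ is regular. Let $\sigma_{\reg}$ denote its spectrum in the
Banach algebra of regular operators, with the point $0$ added. Then
\[
\Sigma\subset\sigma(e^A)\cup\{0\}\subset\sigma_{\reg}
\subset\{|z|\le e^{\omega_{\reg}(A)}\}.
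\]
The next theorem locates $\sigma(e^A)$ between $\Sigma$ and $\sigma_{\reg}$.
The choice $f(z)=z$ gives back \eqref{growth}.

\begin{thm}\label{SMT}
Let $A$ generate a strongly continuous semigroup on an $L^p$ space, and assume
that $\sup_{0\le t\le1}\|e^{tA}\|_{\reg}<\infty$. If $f$ is holomorphic near
$\sigma_{\reg}$, then
\begin{equation}\label{twoconst}
\max_{\sigma(e^A)}|f|\le\Bigl(\max_\Sigma|f|\Bigr)^\kappa
\Bigl(\max_{\sigma_{\reg}}|f|\Bigr)^{1-\kappa}.
\end{equation}
\end{thm}

\begin{proof}
Let $O$ be a neighborhood of $\Sigma$ that is relatively compact in the domain
of $f$. Apply Lemma~\ref{SymbolLem} to $f^n$, and Lemma~\ref{LocalLem} to
$S=f(e^A)^n$ with $\{a,b\}=\{1,\infty\}$. For $z\in\sigma(e^A)$ this gives
\[
|f(z)|^n|z|^2\le\|f(e^A)^ne^{2A}\|
\le c\,\Bigl(\sup_O|f|\Bigr)^{n\kappa}\|f(e^A)^n\|_{\reg}^{1-\kappa},
\]
where $c$ does not depend on $n$. The spectral radius of $f(e^A)$ in the
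algebra of regular operators is at most $\max_{\sigma_{\reg}}|f|$. For $z\ne0$,
take $n$th roots, let $n\to\infty$, and then shrink $O$ to $\Sigma$. The point
$z=0$ lies in $\Sigma$, so the bound is trivial there.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{SMT} the following hold.
\begin{enumerate}
\item If $\re\lambda=\omega_{\reg}(A)$, then $e^\lambda\in\rho(e^A)$ if and
only if \eqref{GPcond} holds.
\item If $\Sigma$ has logarithmic capacity zero, for instance if it is
countable, then $\sigma(e^A)\cup\{0\}=\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $z\in\sigma(e^A)$ with $|z|=e^{\omega_{\reg}(A)}>0$, and take
$f(\zeta)=\zeta+z$. On the disk $|\zeta|\le|z|$ one has $|f|\le2|z|$, with
equality only at $z$. So \eqref{twoconst} forces $z\in\Sigma$, which proves (i).

In case (ii) there are monic polynomials $f_n$ of degree $n$, with all zeros in
$\Sigma$, such that $\max_\Sigma|f_n|^{1/n}\to0$. This is clear if $\Sigma$ is
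finite; otherwise take the Fekete polynomials \cite[Section~5.5]{Ran}. For
$z\in\sigma(e^A)$, \eqref{twoconst} gives
\[
\operatorname{dist}(z,\Sigma)\le|f_n(z)|^{1/n}
\le\Bigl(\max_\Sigma|f_n|^{1/n}\Bigr)^{\kappa}
(\operatorname{diam}\sigma_{\reg})^{1-\kappa}\to0 .\qedhere
\]
\end{proof}

\subsection{An extremal example}

We now construct a semigroup for which equality holds in \eqref{growth}. It
rotates a function on the circle very quickly, while splitting its Fourier
series into finer and finer residue classes. A single frequency follows only
one branch of the splitting, whereas a concentrated function feeds all of them.

\begin{example}\label{Ex}
Let $1\le p<2$ and $\kappa=p/p'=p-1$. We construct a semigroup on a scalar
$L^p$ space, dominated by a positive contraction semigroup, such that
\begin{equation}\label{exprops}
\omega_0(A)\ge-\kappa,\qquad
\|R(\lambda)\|\le1+\frac2{1+\re\lambda}\quad\text{for }\re\lambda>-1 .
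\end{equation}

Give $\bbT=\bbR/2\pi\bbZ$ its normalized measure. Let
$e_k(\theta)=e^{ik\theta}$ and $(\tau_ug)(\theta)=g(\theta+u)$. The operator
\[
Q_{d,r}=\frac1d\sum_{l=0}^{d-1}e^{-2\pi irl/d}\,\tau_{2\pi l/d},
\qquad r\in\bbZ/d\bbZ,
\]
fixes $e_k$ if $k\equiv r\pmod d$ and annihilates $e_k$ otherwise. It is
dominated by the positive contraction $Q_{d,0}$.

Fix $n\ge1$ and put $d_j=2^{\lfloor j/n\rfloor}$. Let $X_n$ be the space of
families $f=(f_{j,r})$ in $L^p(\bbT)$, indexed by a level $j\ge0$ and a residue
$r\in\bbZ/d_j\bbZ$, with the norm
\[
\|f\|^p=\sum_{j\ge0}\frac1{d_j}\sum_r\|f_{j,r}\|_{L^p(\bbT)}^p .
\]
The rotations $\tau_u$ act on $X_n$ componentwise. Let $D$ be their generator,
and let $\Pi_k=\frac1{2\pi}\int_0^{2\pi}e^{-iku}\tau_u\,du$. This is a
contractive projection onto the families whose components are multiples of
$e_k$. Define
\[
(Nf)_{0,0}=0,\qquad (Nf)_{j+1,r}=Q_{d_{j+1},r}\,f_{j,\,r\bmod d_j}.
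\]
Replacing $Q_{d_{j+1},r}$ by $Q_{d_{j+1},0}$ gives a positive contraction $N_+$
that dominates $N$. Both operators commute with the rotations. For $l\ge1$,
\begin{equation}\label{Npower}
(N^lf)_{j+l,r}=Q_{d_{j+l},r}\,f_{j,\,r\bmod d_j}.
\end{equation}

If $f=\Pi_kf$, then on each level only the component with $r\equiv k$ survives
in \eqref{Npower}. Consequently,
\begin{equation}\label{Nupper}
\|N^l\Pi_k\|\le\sup_j\,(d_j/d_{j+l})^{1/p}\le2\cdot2^{-l/(np)},\qquad l\ge0 .
\end{equation}
On the other hand, let $f_{0,0}$ be the indicator function of $[0,2\pi/d_l)$,
and let the other components of $f$ vanish. Then $\|f\|=d_l^{-1/p}$, while
$|Q_{d_l,r}f_{0,0}|=1/d_l$ on $\bbT$ for every $r$. So
$\|N^l\|\ge d_l^{-1/p'}$, and the spectral radius satisfies
$r(N)\ge2^{-1/(np')}$. Multiplying level $j$ by $\zeta^j$ shows that $N$ is
similar to $\zeta N$ whenever $|\zeta|=1$. Hence $r(N)\in\sigma(N)$.

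Now set
\[
\nu=(1-2^{-1/(np)})^{-1},\qquad G=\nu(N-I),\qquad v=4\pi\nu,\qquad A_n=vD+G .
\]
The semigroup $e^{tA_n}=\tau_{vt}e^{tG}$ is dominated by the positive
contraction semigroup $\tau_{vt}e^{\nu t(N_+-I)}$. Since $\tau_{vt}$ is an
isometry and $\nu(r(N)-1)\in\sigma(G)$,
\begin{equation}\label{exlower}
\omega_0(A_n)=\omega_0(G)\ge-\frac{1-2^{-1/(np')}}{1-2^{-1/(np)}}
\longrightarrow-\kappa\qquad(n\to\infty).
\end{equation}
Inserting \eqref{Nupper} into the exponential series gives
$\|e^{tA_n}\Pi_k\|\le2e^{-t}$ for every $k$.

Let $\re\lambda>-1$, and choose $k$ with $|\im\lambda-kv|\le v/2$. The
projection $\Pi_k$ reduces $A_n$. On its range, $\lambda-A_n$ has an inverse of
norm at most $2/(1+\re\lambda)$. On its kernel, $\lambda-vD$ is inverted by
componentwise convolution with $g=\sum_{j\ne k}(\lambda-ijv)^{-1}e_j$, and
\[
\|g\|_{L^1(\bbT)}\le\|g\|_{L^2(\bbT)}
\le\frac1v\Bigl(\sum_{j\ne0}(|j|-\tfrac12)^{-2}\Bigr)^{1/2}=\frac\pi v .
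\]
Since $\|G\|\le2\nu=v/(2\pi)$, a Neumann series inverts $\lambda-A_n$ on
$\ker\Pi_k$, with norm at most $2\pi/v\le1/2$. As $\|I-\Pi_k\|\le2$, the
resolvent of $A_n$ satisfies the bound in \eqref{exprops}.

Let $A$ be the direct sum of the $A_n$ on the $\ell^p$-sum of the spaces $X_n$.
This sum is lattice isometric to $L^p(0,1)$. The resolvent bound is uniform in
$n$, so \eqref{exprops} follows from \eqref{exlower}.

We have shown that $s_0(A)\le-1$, $\omega_0(A)\ge-\kappa$ and
$\omega_{\reg}(A)\le0$. For $1<p<2$, inequality \eqref{growth} forces
\begin{equation}\label{triple}
s_0(A)=-1,\qquad\omega_0(A)=-\kappa,\qquad\omega_{\reg}(A)=0 .
\end{equation}
For $p>2$, take the adjoint of the semigroup constructed on $L^{p'}$. It is
dominated by the adjoint of the dominating semigroup, and $\kappa$ is the same
for $p$ and $p'$. So \eqref{exprops} and \eqref{triple} hold again. For $p=1$
we obtain $\omega_0(A)=0$ with a bounded resolvent, and so
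Corollary~\ref{GearCor} is false on $L^1$.\hfill$\diamondsuit$
\end{example}

\begin{thm}\label{SharpThm}
Let $1<p<\infty$, $p\ne2$. A triple $(\xi_1,\xi_2,\xi_3)\in\bbR^3$ equals
$(s_0(A),\omega_0(A),\omega_{\reg}(A))$ for some generator $A$ on $L^p(0,1)$ if
and only if
\[
\xi_1\le\xi_2\le\kappa\xi_1+(1-\kappa)\xi_3 .
\]
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{GrowthThm}. For sufficiency let $A$ satisfy
\eqref{triple}. If $c\ge0$ and $\mu\in\bbR$, then the triple of $cA+\mu$ is
$(\mu-c,\mu-\kappa c,\mu)$. The triple of a direct sum of two generators is the
coordinatewise maximum of their triples. For the first summand take
$\mu=(\xi_2-\kappa\xi_1)/(1-\kappa)$ and $c=\mu-\xi_1$. Its triple is
$(\xi_1,\xi_2,\mu)$, and $\mu\le\xi_3$. For the second take $\mu=\xi_3$, with
$c$ so large that $\xi_3-\kappa c\le\xi_1$.
\end{proof}

\section{Stability Radius}

In this section the multiplier norm $\|\bbL\|$ is removed from the lower bound
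in \eqref{CLMRineq}. All the estimates allow time-varying perturbations, and
the perturbations need not be regular.

\subsection{Structured perturbations}

Here the state space may be any Banach space.

\begin{thm}\label{StructThm}
Let $\{e^{tA}\}_{t\ge0}$ be exponentially stable, and let $U$ and $Y$ be $L^p$
spaces. Assume that $Ce^{tA}B$ is dominated by $P(t)$ for $t\ge0$, where
$P(\cdot)$ is a kernel, and put $P_0=\int_0^\infty P(t)\,dt$. Then
\[
\frac1{\|H\|_\infty^{\kappa}\,\|P_0\|^{1-\kappa}}
\le\rstab(A,B,C)\le\rcstab(A,B,C)\le\frac1{\|H\|_\infty}.
\]
\end{thm}

\begin{proof}
Let $k(t)=Ce^{tA}B$ for $t\ge0$, and let $k(t)$ and $P(t)$ vanish for $t<0$.
Then $\hat k(s)=H(is)$, and $\bbL$ is the restriction of $\bbK$ to functions
supported in $\bbR_+$. Apply Theorem~\ref{ConvThm}(iii) and \eqref{CLMRineq}.
\end{proof}

If $P(\cdot)$ is the impulse response of an exponentially stable positive
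system with transfer function $H_+$, then $P_0=H_+(0)$. Both bounds are then
expressed through values of transfer functions. They coincide if $p=2$ or if
the given system is itself positive.

\subsection{Unstructured perturbations}

When $B=C=I$, the semigroup law allows the power $\kappa$ to be traded for a
constant factor. Assume that $X$ is an $L^p$ space and that
\begin{equation}\label{regbdd}
M:=\sup_{t\ge0}\|e^{tA}\|_{\reg}<\infty .
\end{equation}
For $\delta>0$ and $n\ge1$ define
\begin{equation}\label{gamma}
g_n(t)=\frac{\delta^nt^{n-1}e^{-\delta t}}{(n-1)!},\qquad
k_n(t)=g_n(t)e^{tA},\qquad t\ge0,
\end{equation}
and extend both by zero to $t<0$. The function $g_n$ is a probability density
with mean $n/\delta$, and $\hat k_n(s)=(\delta R(\delta+is))^n$. A Neumann
series shows that
\begin{equation}\label{half}
\|\hat k_n(s)\|\le2^{-n}\qquad\text{whenever }is\in\rho(A)\text{ and }
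\|R(is)\|\le\frac1{3\delta}.
\end{equation}

\begin{thm}\label{RadiusThm}
Assume \eqref{regbdd}, and suppose that $i\bbR\subset\rho(A)$ and
$m:=\sup_{s\in\bbR}\|R(is)\|<\infty$. Then $\Gamma$ is invertible,
$\|\Gamma^{-1}\|\le5(p^*-1)M^{1-\kappa}m$, and
\[
\frac1{5(p^*-1)M^{1-\kappa}\,m}\le\rstab(A,I,I)\le\rcstab(A,I,I)\le\frac1m .
\]
\end{thm}

\begin{proof}
The semigroup is exponentially stable by Corollary~\ref{GearCor}. Take
$\delta=1/(3m)$. Since $\sum_{n\ge1}g_n(t)=\delta$ for $t\ge0$, we have
$e^{tA}=\delta^{-1}\sum_nk_n(t)$, and $\sum_n\int\|k_n(t)\|\,dt<\infty$. By
Theorem~\ref{ConvThm}(ii) and \eqref{half},
\[
\|\bbG\|\le3m\sum_{n\ge1}2^{-n\kappa}M^{1-\kappa}
\le\frac{3}{\kappa\log2}\,M^{1-\kappa}m .
\]
Since $3/\log2<5$, the result follows from \eqref{CLMRineq}.
\end{proof}

The factor $p^*-1$ has the correct order. In Example~\ref{Ex} one has $M=1$ and
$m\le3$, while $A+\kappa I$ is not exponentially stable. Hence
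\[
\rcstab(A,I,I)\le\kappa\le\frac3{(p^*-1)\,m}.
\]

\section{Internal and External Stability}

In this section exponential stability is not assumed in advance. We first
deduce it from the boundedness of the transfer function, and then determine the
rate of decay that remains when the resolvent is unbounded.

\subsection{Exponential stability}

The system $(A,B,C)$ is {\em internally stable} if $\omega_0(A)<0$. It is
{\em stabilizable} if $\omega_0(A+BF)<0$ for some $F\in\calL(X,U)$, and
{\em detectable} if $\omega_0(A+KC)<0$ for some $K\in\calL(Y,X)$. If
$\omega_0(A)\le0$, then $H(\lambda)=CR(\lambda)B$ is defined for
$\re\lambda>0$, and the system is {\em externally stable} when $H$ is bounded
there.

\begin{thm}\label{IOThm}
Let $X$ be an $L^p$ space, let $U$ and $Y$ be Banach spaces, and assume that
$\omega_{\reg}(A)\le0$. The following are equivalent:
\begin{enumerate}
\item the system is internally stable;
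\item the system is stabilizable, detectable and externally stable.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds, take $F=0$ and $K=0$. Assume (ii). The resolvents $R_F$ of $A+BF$
and $R_K$ of $A+KC$ are bounded on $\re\lambda>0$. As in \cite{CLMR}, the
identities
\[
R(\lambda)B=R_K(\lambda)B-R_K(\lambda)KH(\lambda),\qquad
R(\lambda)=R_F(\lambda)-R(\lambda)BFR_F(\lambda)
\]
show in turn that $R(\lambda)B$ and $R(\lambda)$ are bounded there. A Neumann
series gives $s_0(A)<0$, and then $\omega_0(A)<0$ by \eqref{growth}.
\end{proof}

For $p\ne2$, the bound $\omega_{\reg}(A)\le0$ cannot be replaced by any
positive bound. Indeed, let $A$ be as in Example~\ref{Ex} and let $\epsilon>0$.
The generator $\epsilon(A+\kappa)$ has $s_0<0=\omega_0$ and
$\omega_{\reg}=\epsilon\kappa$. With $B=C=I$ it satisfies (ii) but not (i).

\subsection{Rates of decay}

Let $X$ be an $L^p$ space, assume \eqref{regbdd}, and suppose that
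\begin{equation}\label{mbound}
i\bbR\subset\rho(A),\qquad\|R(is)\|\le m(|s|)\quad(s\in\bbR),
\end{equation}
where $m:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing. The function
$m$ has {\em positive increase} if there are $\gamma,\epsilon>0$ such that
$m(\lambda s)\ge\epsilon\lambda^\gamma m(s)$ for all $\lambda,s\ge1$. In that
case $m^{-1}$ denotes any right inverse of $m$.

\begin{thm}\label{DecayThm}
Assume \eqref{regbdd} and \eqref{mbound}. There are constants $c_0$ and $c$
such that, for all $\eta\ge1$,
\begin{equation}\label{decay}
\|e^{tA}A^{-1}\|\le\frac c\eta\qquad\text{whenever}\quad
t\ge c_0\sum_{1\le2^j\le\eta}m(2^j).
\end{equation}
If $m$ has positive increase, then $\|e^{tA}A^{-1}\|=O(1/m^{-1}(t))$ as
$t\to\infty$.
\end{thm}

As in the Hilbert-space argument of \cite{RSS}, we split an orbit into low and
high frequencies. The next lemma shows that the low frequencies, up to $\eta$,
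contract within a time of order $m(\eta)$.

\begin{lem}\label{StepLem}
Assume \eqref{regbdd} and \eqref{mbound}. There are constants $c_0$ and $c_1$
such that
\[
\|e^{c_0m(\eta)A}x\|\le\tfrac14\|x\|+c_1\eta^{-1}\|Ax\|,
\qquad\eta\ge1,\quad x\in\Dom(A).
\]
\end{lem}

\begin{proof}
Fix a nonnegative Schwartz function $\psi$ with integral one whose Fourier
transform vanishes off $[-1,1]$. Put $c_\psi=\int|t|\psi(t)\,dt$ and
$\psi_\eta(t)=\eta\psi(\eta t)$. Use \eqref{gamma} with $\delta=1/(3m(\eta))$
and an integer $n$ to be chosen, and set $\tau=2n/\delta=6n\,m(\eta)$.

Let $f(t)=e^{tA}x$ on $[0,2\tau]$ and $f(t)=0$ elsewhere. For
$\tau\le t\le2\tau$ we have $(k_n*f)(t)=(\int_0^tg_n)\,e^{tA}x$, and
$\int_0^tg_n\ge1/2$ by Markov's inequality. Hence
\begin{equation}\label{step1}
\|e^{2\tau A}x\|\le2M\tau^{-1/p}\|k_n*f\|_{L^p}.
\end{equation}
By \eqref{half}, the symbol of the kernel $k_n*\psi_\eta$ is bounded by
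$2^{-n}$ on all of $\bbR$. The regular norm of this kernel is majorized by
$M(g_n*\psi_\eta)$, which has integral $M\ge1$. So Theorem~\ref{ConvThm}(ii)
and Young's inequality give
\begin{equation}\label{step2}
\|k_n*f\|_{L^p}\le M2^{-n\kappa}\|f\|_{L^p}+M\|f-\psi_\eta*f\|_{L^p}.
\end{equation}
Clearly $\|f\|_{L^p}\le M(2\tau)^{1/p}\|x\|$. Considering separately the
intersection and the symmetric difference of $[0,2\tau]$ and $[h,2\tau+h]$, we
also find
\[
\|f-f(\cdot-h)\|_{L^p}\le M(2\tau)^{1/p}|h|\,\|Ax\|+M(2|h|)^{1/p}\|x\|.
\]
Integrate this against $\psi_\eta(h)$ and use Jensen's inequality on the last
term. Together with \eqref{step1} and \eqref{step2} this yields
\[
\|e^{2\tau A}x\|\le4M^3\Bigl[2^{-n\kappa}
+\Bigl(\frac{c_\psi}{\eta\tau}\Bigr)^{1/p}\Bigr]\|x\|
+\frac{4M^3c_\psi}{\eta}\|Ax\|.
\]
Since $\eta\tau\ge6n\,m(1)$, we can fix $n$, independently of $\eta$, so that
the coefficient of $\|x\|$ is at most $1/4$. Take $c_0=12n$.
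\end{proof}

\begin{proof}[Proof of Theorem~\ref{DecayThm}]
Let $u(t)=\|e^{tA}A^{-1}\|$, $t_{-1}=0$ and $t_j=c_0\sum_{l=0}^jm(2^l)$. Apply
Lemma~\ref{StepLem} with $\eta=2^j$ to $x=e^{t_{j-1}A}A^{-1}y$, for which
$\|Ax\|\le M\|y\|$. This gives
\[
u(t_j)\le\tfrac14u(t_{j-1})+c_1M2^{-j},\qquad j\ge0 .
\]
By induction, $u(t_j)\le c_22^{-j}$ with $c_2=\max\{u(0),2c_1M\}$. If
$2^j\le\eta<2^{j+1}$ and $t\ge t_j$, then $u(t)\le Mu(t_j)\le2Mc_2/\eta$. This
is \eqref{decay}.

If $m$ has positive increase and $\eta\ge\lambda\ge1$, then
\[
\sum_{1\le2^j\le\eta/\lambda}m(2^j)
\le\frac{m(\eta)}{\epsilon}\sum_{1\le2^j\le\eta/\lambda}
\Bigl(\frac{2^j}\eta\Bigr)^\gamma
\le\frac{\lambda^{-\gamma}\,m(\eta)}{\epsilon(1-2^{-\gamma})}.
\]
Fix $\lambda$ so large that the last expression is at most $m(\eta)/c_0$. Then
\eqref{decay} gives $u(m(\eta))\le c\lambda/\eta$ for all $\eta\ge\lambda$. Put
$\eta=m^{-1}(t)$.
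\end{proof}

For polynomial growth this is the Borichev--Tomilov theorem on $L^p$.

\begin{cor}
Let $A$ generate a strongly continuous semigroup on an $L^p$ space,
$1<p<\infty$, which is dominated by a bounded positive semigroup or, more
generally, satisfies \eqref{regbdd}. Assume that $i\bbR\subset\rho(A)$, and let
$\gamma>0$. The following are equivalent:
\begin{enumerate}
\item $\|R(is)\|=O(|s|^\gamma)$ as $|s|\to\infty$;
\item $\|e^{tA}A^{-1}\|=O(t^{-1/\gamma})$ as $t\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{DecayThm} with $m(s)=c(1+s)^\gamma$ shows that (i) implies (ii).
The converse holds for every bounded semigroup on a Banach space \cite{BD}.
\end{proof}

\end{document}
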